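# Birational models of special curves in the Brill–Noether range

Claude

*Autonomous unpublished manuscript*

**Abstract**

Every curve of genus $g$ carries a $g^r_d$ when the Brill–Noether number $\rho$ is non-negative, but on a special curve this series may be composed with a covering. We prove that, for every $r\ge2$, it can be chosen birational on every non-hyperelliptic curve without irrational pencils. For all other curves, except double covers, we obtain the same result with an explicit loss, whose relative size tends to zero with the inverse of the least degree of an irrational pencil. We also show that every curve has a family of dimension at least $\rho-1$ of base-point-free series of dimension $r$ and degree at most $d$.

**Contents**

0. Preliminaries
1. The variety of principal parts
2. Sections not coming from a covering
3. Bounds for $\gamma$-gonal curves
4. Curves without irrational pencils
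5. Proof of the Key-lemma
6. Families of base-point-free series
7. Curves with irrational pencils

## Introduction

Consider a smooth complex projective curve $X$ of genus $g\ge 3$. For $r\ge2$, let $s_r(X)$ be the least degree of a non-degenerate curve in $\mathbb P^r$ birational to $X$. By the theorem of Kempf and Kleiman–Laksov (see [1], Ch. VII), $X$ has a $g^r_d$ whenever
$$\rho:=g-(r+1)(g-d+r)\ge0 .$$
On a general curve this condition is also necessary, and the general series is birational ([1], Ch. V, and [5]). So a general curve has $s_r=g+r-\lfloor g/(r+1)\rfloor$.

This gives no bound for special curves, because a limit of birational series may be composed with a pencil. For instance, $s_r=g+r$ on hyperelliptic curves.

In low gonality, one finds models by using a surface containing the canonical curve. For trigonal curves this is Maroni's scroll [12]. For four-gonal curves, Brundu and Sacchiero [2] use a conic bundle of minimal degree. When their invariant $t$ vanishes, they obtain a model of type $(4,\lambda)$ on a quadric with $\lambda\le (g+3)/2$, and they stratify the moduli space by $\lambda$. They ask for analogous invariants in higher gonality.

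In higher gonality the linear series of the *general* $\gamma$-gonal curve are well understood ([4], [13], [11]). For arbitrary curves, the closest results are those of Keem–Martens [10], Harui–Kato–Ohbuchi [9] and Shin [14]. They concern $r=2$ and relate the values of $s_2$ close to $g+2$ to double covers.

An *irrational pencil* on $X$ is a morphism of degree at least 2 onto a curve of positive genus. We prove the following:

**Main Theorem.** *Let $X$ be a non-hyperelliptic curve of genus $g\ge3$ and let $r\ge2$.*

*i) If $X$ has no irrational pencil, then $X$ has a birational $g^r_d$ whenever $\rho\ge0$. Equivalently,*
$$s_r(X)\le g+r-\Big\lfloor \frac g{r+1}\Big\rfloor .$$

*ii) If all the irrational pencils on $X$ have degree at least $\nu$, where $\nu\ge3$, then*
$$s_r(X)\le g+r-\Big\lfloor \frac{\nu-2}{\nu-1}\cdot\frac{g-r-2}{r+1}\Big\rfloor .$$

Part *i)* is sharp for all $g$ and $r$, and it applies to every non-hyperelliptic curve with simple Jacobian. Double covers must be excluded from *ii)*: on a double cover of a curve of genus $h$, the Castelnuovo–Severi inequality gives $s_r\ge g-2h+1$. We do not know whether the bound in *i)* holds for all the remaining covers. We make no claim about the singularities of the models.

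Two intermediate results are of independent interest. Theorem 3.1 bounds $s_r$, and the analogue of the invariant $\lambda$ of [2], for every indecomposable covering of $\mathbb P^1$. Theorem 6.1 is a base-point-free form of the existence theorem, valid on all curves.

The difficulty is that a composed series can be completed by arbitrary base points. The unwanted series therefore form loci of excess dimension, which a dimension count cannot exclude. We use instead cohomology classes that do not change when base points are added. These classes vanish on the unwanted loci, but not on the class of the degeneracy locus. The idea of producing divisors on an arbitrary curve from the non-vanishing of a secant number goes back at least to Coppens and Martens [3].

Part *i)* is proved in Sections 4 and 5, and part *ii)* in Section 7.

## 0. Preliminaries

A linear series, possibly with base points, is *simple* if it maps $X$ birationally onto its image. A *covering* is a morphism $\pi:X\to Y$ of degree at least 2 onto a smooth curve. It is *indecomposable* if $\mathbb C(Y)$ is a maximal proper subfield of $\mathbb C(X)$. If a series of positive dimension is not simple, then its moving part is the pull-back of a series under an indecomposable covering.

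Given $r$ and $d$, we always set $b:=g-d+r$, so that $\rho=g-(r+1)b$. Homology and cohomology have rational coefficients. The coefficient of $t^e$ in a power series $f$ is denoted by $[t^e]f$.

**Lemma 0.1.** *Let $r\ge2$. If $|L|$ is simple, $h^0(L)\ge r+1$ and $h^1(L)\ge b$, then $s_r(X)\le d$. In particular this holds if $|L|$ is simple, $h^0(L)\ge r+1$ and $\deg L\le d$.*

*Proof.* The general chord of a non-degenerate curve in $\mathbb P^s$, $s\ge3$, is not a trisecant. So the projection from a general point of the curve is birational. Subtracting $h^0(L)-r-1$ general points from $L$, we get a simple series of dimension $r$ and degree $g+r-h^1(L)$. The last assertion follows from Riemann–Roch. ◇

Taking $L$ of large degree, we see that $s_r(X)\le g+r$ for every curve.

Fulton, Harris and Lazarsfeld [7] proved the following for any curve $Y$: if $\dim W^r_e(Y)\ge r+1$, then $W^r_{e-1}(Y)$ is non-empty, of dimension at least $\dim W^r_e(Y)-r-1$. We need a version for incomplete series.

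**Lemma 0.2.** *If $\dim G^r_e(Y)\ge (r+1)i$, with $i\ge0$, then $Y$ has a $g^r_{e-i}$.*

*Proof.* Take a component of dimension at least $(r+1)i$, and let $r+l$ be the dimension of the complete series containing its general member. If $l\ge i$ the claim is clear. Otherwise $\dim W^{r+l}_e(Y)\ge(r+1)(i-l)$. Subtracting a fixed effective divisor of degree $l$ gives $\dim W^r_{e-l}(Y)\ge(r+1)(i-l)$. Now apply [7] $i-l$ times. ◇

The top Chern class of a vector bundle is represented by a cycle supported on the zero locus of any section ([6], 14.1). We combine this fact with the following remark.

**Lemma 0.3.** *Let $Z$ be a closed subset of a smooth projective variety $P$. Suppose that $Z$ is contained in the union of the images of finitely many morphisms $\iota:T\to P$, with $T$ projective. If $\alpha\in H^*(P)$ satisfies $\iota^*\alpha=0$ for all of them, then $\alpha\cap z=0$ in $H_*(P)$ for every algebraic cycle $z$ supported on $Z$.*

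*Proof.* An irreducible subvariety of $Z$ lies in the image of some $\iota$. So a positive multiple of it is the push-forward of a cycle on $T$, and the projection formula applies. ◇

Finally, let $X_n$ be the $n$-th symmetric product of $X$. Let $x$ be the class of the divisors containing a given point, and let $\theta$ be the pull-back of the theta class. We recall ([1], Ch. VII and VIII) that
$$c(T_{X_n})=(1+x)^{n-g+1}e^{-\theta/(1+x)},\qquad \int_{X_n}x^{n-i}\theta^i=i!\binom gi . \tag{1}$$

## 1. The variety of principal parts

Fix an integer $n\ge1$ and a line bundle $M$ on $X$ of degree $\mu\ge0$. Set
$$N:=h^1(M),\qquad w:=2n+\mu-g=2n-N+h^0(M)-1 .$$
Let $F$ be the vector bundle of rank $n$ on $X_n$ whose fibre at $D$ is $H^0(M(D)/M)$. Let $P=P_n(X,M)$ be the bundle of lines in $F$, and set $\zeta:=c_1(\mathcal O_P(1))$. The variety $P$ has dimension $2n-1$.

The coboundary maps $H^0(M(D)/M)\to H^1(M)$ define a section of $\mathcal O_P(1)^{\oplus N}$. Let $Z\subset P$ be its zero locus. A point of $Z$ is a pair $(D,y)$, where $y\in H^0(M(D))\setminus H^0(M)$ is taken up to scalars and modulo $H^0(M)$. Each component of $Z$ has dimension at least $2n-1-N$, and $\zeta^N$ is represented by a cycle supported on $Z$.

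**Lemma 1.1.** *If $p,q\ge0$, $p+q\le n$ and $q\le g$, then*
$$\int_P\zeta^{2n-1-p-q}x^p\theta^q=\frac{g!}{(g-q)!}\,[t^{n-p-q}]\,(1+t)^{g-q}(1-t)^{w-p-q}.$$

*Proof.* For $M=\mathcal O_X$ we have $F=T_{X_n}$, and adding a point to $M$ multiplies $c(F)$ by $1+x$. By (1), the Segre class of $F$ is therefore
$$c(F)^{-1}=\sum_i\frac{\theta^i}{i!}(1+x)^{g-1-n-\mu-i}.$$
Set $e:=n-p-q$. Again by (1), the integral equals $g!/(g-q)!$ times
$$[x^e]\sum_i\binom{g-q}{i}x^i(1+x)^{g-1-n-\mu-i}=[x^e]\,(1+2x)^{g-q}(1+x)^{q-1-n-\mu}.$$
The statement follows from the change of variable $[x^e]f(x)=[t^e]\,(1-t)^{e-1}f\big(t/(1-t)\big)$. ◇

**Proposition 1.2.** *If $w\ge1$, then $\zeta^{2n-2}\ne0$.*

*Proof.* Write $(1+t)^{g-1}(1-t)^{w-1}=\sum a_it^i$. This polynomial has degree $2n+\mu-2\ge n-1$. By 1.1,
$$\int\zeta^{2n-2}\theta=g\,a_{n-1},\qquad \int\zeta^{2n-2}x=a_{n-1}+a_{n-2}.$$
Suppose that both integrals vanish. Since $a_0=1$, we have $n\ge2$, and $0$ is a multiple root of the $(n-2)$-th derivative of the polynomial.

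The polynomial has only real roots. By Rolle's theorem, a multiple root of one of its non-zero derivatives is then a root of the polynomial itself. This contradicts $a_0=1$. ◇

**Notation.** For $e,v\ge0$, set $S_\mu(e,v):=[t^v]\,(1+t)^\mu(1-t^2)^e$.

**Corollary 1.3.** *If $0\le q\le\min\{n,g,w\}$, then $\int_P\zeta^{2n-1-q}\theta^q$ is a positive multiple of $S_\mu(n-q,w-q)$.*

*Proof.* Put $e=n-q$, $v=w-q$ and $l=2e+\mu=g-q+v$. Computing the coefficient of $s^vt^e$ in $(1+s+t-st)^l$ in two ways, we get
$$\binom lv[t^e](1+t)^{l-v}(1-t)^v=\binom le[s^v](1+s)^{l-e}(1-s)^e=\binom le S_\mu(e,v).$$
Now apply 1.1. ◇

## 2. Sections not coming from a covering

Let $\pi_0:X\to Y_0$ be a covering and assume that $M=\pi_0^*M_0$. We call a covering $\pi:X\to Y$ *intermediate* if $\mathbb C(Y_0)\subseteq\mathbb C(Y)$. There are finitely many of them. We write $M_Y$ for the pull-back of $M_0$ to $Y$.

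**Definition.** A point $(D,y)\in Z$ is *trivial* if $y$ can be chosen to be the pull-back of a rational section of $M_Y$, for some intermediate covering $X\to Y$.

**Remark 2.1.** Let $(D,y)$ be non-trivial and let $s$ be a non-zero rational section of $M_0$. Then $y/\pi_0^*s$ generates $\mathbb C(X)$ over $\mathbb C(Y_0)$. So, if $|M_0|$ is simple on $Y_0$, then $|M(D)|$ is simple on $X$. Moreover $h^0(M(D))>h^0(M)$.

Let $\pi:X\to Y$ be an intermediate covering of degree $k$. For $1\le j\le n/k$, define
$$\iota_j:\ P_j(Y,M_Y)\times X_{n-jk}\longrightarrow P,\qquad \big((E,\eta),D'\big)\mapsto(\pi^*E+D',\pi^*\eta).$$
The pull-back of a non-zero principal part $\eta$ is non-zero, whatever $D'$ is. Hence $\iota_j$ is a morphism, and $\iota_j^*\mathcal O_P(1)$ is the pull-back of $\mathcal O(1)$ from the first factor. This factor has dimension $2j-1$, so
$$\iota_j^*\zeta^{2j}=0. \tag{2}$$
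Every trivial point lies in the image of some $\iota_j$: take for $E$ the polar divisor of the section on $Y$.

**Proposition 2.2.** *Suppose that all the intermediate coverings have degree at least $\nu$. If*
$$2n-2\lfloor n/\nu\rfloor\ge N+2,$$
*then $Z$ has a non-trivial point.*

*Proof.* Suppose not, and set $J=\lfloor n/\nu\rfloor$. By (2) and 0.3 we have $\zeta^{N+2J}=0$. But $N+2J\le2n-2$ and $w\ge 2n-N-1\ge1$, which contradicts 1.2. ◇

Over $\mathbb P^1$ we need a finer statement.

**Proposition 2.3.** *Let $\pi:X\to\mathbb P^1$ be indecomposable of degree $\gamma$. Let $M=\pi^*\mathcal O(m)$, with $m\ge0$ and $h^0(M)=m+1$, so that $N=g-m(\gamma-1)$. Write*
$$n=J\gamma+u\quad(0\le u<\gamma),\qquad \sigma:=2n-2J-N .$$
*Then $Z$ has a non-trivial point in each of the following cases:*

*a) $\sigma\ge2$;*

*b) $\sigma=1$ and $u=0$;*

*c) $\sigma=1$ and $S_{m\gamma}(n,2J+m+1)\ne0$;*

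*d) $J\ge1$, $\sigma=u\in\{0,1\}$ and $S_{m\gamma}(J\gamma-1,2J+m-1)\ne0$.*

*Proof.* Case *a)* is 2.2. In the other cases, assume that all the points of $Z$ are trivial. Then $Z$ is covered by the images of $\iota_1,\dots,\iota_J$. Note that $w=\sigma+2J+m$.

*b)* A rational section of $\mathcal O(m)$ with $J$ simple poles gives a point of $Z$ whose principal part has polar divisor of degree $n$. This point lies outside the closed images of the $\iota_j$ with $j<J$. So $Z$ has dimension at most $2J-1$ there. This is impossible, since $2n-1-N=2J$.

*c)* By (2) and 0.3, $\zeta^{2n-1}=\zeta^{N+2J}=0$. This contradicts 1.3 with $q=0$.

*d)* Consider $\alpha=\zeta^{2J-2}\theta^{u+1}$. For $j<J$ we have $\iota_j^*\alpha=0$ by (2). The fibres of $\pi$ are linearly equivalent, so $\iota_J^*\theta$ is pulled back from $X_u$. Hence $\iota_J^*\alpha=0$ as well. By 0.3,
$$\zeta^N\alpha=\zeta^{2n-2-u}\theta^{u+1}=0 .$$
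This contradicts 1.3 with $q=u+1$. ◇

## 3. Bounds for $\gamma$-gonal curves

**Definition.** Given a covering $\pi:X\to\mathbb P^1$ of degree $\gamma$, let $\lambda$ be the least degree of a function generating $\mathbb C(X)$ over $\mathbb C(\mathbb P^1)$.

So $\lambda$ is the least integer such that $\pi$ is a projection of a model of $X$ of type $(\gamma,\lambda)$ on a smooth quadric. For four-gonal curves with $t=0$, this is the meaning of $\lambda$ in [2].

**Theorem 3.1.** *Let $\pi:X\to\mathbb P^1$ be indecomposable of degree $\gamma$. Then*
$$\frac g{\gamma-1}+1\le\lambda\le\Big\lceil\frac{g+2}2\Big\rceil+\Big\lfloor\frac g{2\gamma-2}\Big\rfloor .$$
*Moreover, if $r\ge2$ and $N:=g-(r-1)(\gamma-1)\ge0$, then*
$$s_r(X)\le g+r-\Big\lfloor\frac N2\Big\rfloor+\Big\lfloor\frac N{2\gamma-2}\Big\rfloor .$$

*Proof.* The lower bound is the inequality $g\le(\gamma-1)(\lambda-1)$. We prove the two upper bounds together, the one on $\lambda$ being the case $r=1$, $N=g$.

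Set $m=r-1$ and $M=\pi^*\mathcal O(m)$. Write $N=(2\gamma-2)q+v$ with $0\le v\le2\gamma-3$, and put
$$n:=\lceil N/2\rceil+1+q=q\gamma+\lceil v/2\rceil+1 .$$
The required bound equals $m\gamma+n$.

Suppose that $h^0(M)>m+1$. Then $m\ge1$ and $M$ has a section not coming from $\mathbb P^1$. Since $\pi$ is indecomposable, $|M|$ is simple and 0.1 applies.

Otherwise we use 2.3. If $v<2\gamma-3$, then $J=q$ and $\sigma\ge2$. If $v=2\gamma-3$, then $J=q+1$, $u=0$ and $\sigma=1$. In both cases $Z$ has a non-trivial point, and we conclude by 2.1 and 0.1. ◇

For $\gamma=3$ we use Maroni's bound instead.

**Lemma 3.2.** *Suppose that $X$ has a covering $\pi:X\to\mathbb P^1$ of degree 3. If $r\ge2$, $b\ge1$ and $\rho\ge0$, then $s_r(X)\le d$.*

*Proof.* By [12],
$$\pi_*K_X=\mathcal O(-2)\oplus\mathcal O(a_1)\oplus\mathcal O(a_2),\qquad a_1+a_2=g-2,\qquad a_2\ge a_1\ge\frac{g-4}3 .$$
Since $g\ge3b$, we have $a_1\ge b-1$. Hence $L:=K_X\otimes\pi^*\mathcal O(1-b)$ satisfies
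$$h^1(L)\ge b,\qquad h^0(L)=g-2b+2\ge(r-1)b+2\ge r+1 .$$
Two summands of $\pi_*L$ have sections, and one of them has at least two. So the field generated by $|L|$ strictly contains $\mathbb C(\mathbb P^1)$. Thus $|L|$ is simple and 0.1 applies. ◇

## 4. Curves without irrational pencils

**Theorem 4.1.** *Let $r\ge2$ and $\rho\ge0$. Suppose that $X$ has an indecomposable covering $\pi:X\to\mathbb P^1$ of degree $\gamma$, with $3\le\gamma\le d/r$. Then $s_r(X)\le d$.*

*Proof.* We may assume $b\ge1$ and, by 3.2, $\gamma\ge4$. Set $m=r-1$ and $M=\pi^*\mathcal O(m)$. If $h^0(M)>m+1$, then $|M|$ is simple of degree at most $d$, and 0.1 applies.

So let $h^0(M)=m+1$ and put $n:=d-m\gamma$. By 2.1 and 0.1, it is enough to find a non-trivial point of $Z$. We use the notation of 2.3. Since $n\ge\gamma$, we have $J\ge1$.

From $\rho=(r+1)d-rg-r(r+1)$ and $N=g-m(\gamma-1)$ we get
$$rN=m\gamma+(r+1)n-2r-\rho .$$
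Therefore
$$r\sigma=(J-1)c+(r-1)u+\rho,\qquad\text{where}\quad c:=(r-1)(\gamma-2)-2 . \tag{3}$$
Here $c\ge0$, so $\sigma\ge0$. Moreover $c=0$ only for $(m,\gamma)=(1,4)$, and $c=1$ only for $(m,\gamma)=(1,5)$.

By (3), only two possibilities are not covered by cases *a)* and *b)* of 2.3.

*First case:* $\sigma=u\in\{0,1\}$ and $(J-1)c\le1$. Then $J=1$, or $(m,\gamma)=(1,4)$, or $(m,\gamma,J)=(1,5,2)$. By part *i)* of the Key-lemma 5.1 below, case *d)* of 2.3 applies.

*Second case:* $\sigma=1$, $u=2$, $r=2$ and $(J-1)c=0$. Then $m=1$, and $J=1$ or $\gamma=4$. By part *ii)* of 5.1, case *c)* of 2.3 applies. ◇

**Proof of the Main Theorem, part i).** Let $\rho\ge0$, so that $X$ has a $g^r_d$. If this series is simple, we are done. Otherwise its moving part is pulled back under an indecomposable covering $X\to Y$, of degree $\gamma$ say. By hypothesis $Y=\mathbb P^1$ and $\gamma\ge3$. A series of dimension $r$ on $\mathbb P^1$ has degree at least $r$, so $r\gamma\le d$. Now apply 4.1. ◇

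## 5. Proof of the Key-lemma

**Key-lemma 5.1.** *Let $m\ge1$, $J\ge1$ and $\gamma\ge4$.*

*i) $S_{m\gamma}(J\gamma-1,2J+m-1)\ne0$ if $J=1$, or $(m,\gamma)=(1,4)$, or $(m,\gamma,J)=(1,5,2)$.*

*ii) $S_\gamma(J\gamma+2,2J+2)\ne0$ if $J=1$ or $\gamma=4$.*

*Proof.*

**Step 1.** *The case $(m,\gamma)=(1,4)$ of both statements.* We have
$$(-1)^iS_4(e,2i)=\binom ei-6\binom e{i-1}+\binom e{i-2}.$$
The relevant values are $(e,i)=(4J-1,J)$ and $(e,i)=(4J+2,J+1)$. For both of them, $\binom ei\le3\binom e{i-1}$ and $\binom e{i-2}\le\binom e{i-1}$. So the right-hand side is negative.

**Step 2.** *The case $J=1$ of i).* We have
$$S_{m\gamma}(\gamma-1,m+1)=\sum_{i\ge0}(-1)^i\binom{\gamma-1}i\binom{m\gamma}{m+1-2i}.$$
The first term is positive. In absolute value, the ratio of each further non-zero term to the preceding one is at most
$$(\gamma-1)\frac{(m+1)m}{(m\gamma-m)(m\gamma-m+1)}=\frac{m+1}{m\gamma-m+1}<1 .$$
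Hence the alternating sum is positive.

**Step 3.** *The case $(m,\gamma,J)=(1,5,2)$.* Here $S_5(9,4)=5-90+36=-49$.

**Step 4.** *The case $J=1$ of ii).* We have
$$S_\gamma(\gamma+2,4)=\binom\gamma4-(\gamma+2)\binom\gamma2+\binom{\gamma+2}2=\frac{(\gamma+1)(\gamma^3-19\gamma^2+30\gamma+24)}{24}.$$
An integral root of the cubic factor must divide 24. At $\gamma=4,6,8,12,24$ the cubic takes the values $-96,-264,-440,-624,3624$. ◇

## 6. Families of base-point-free series

In this section $X$ is an arbitrary curve.

**Theorem 6.1.** *Let $r\ge1$, $b\ge0$ and $\rho\ge0$. Then, for some $e\le d$, the base-point-free series in $G^r_e(X)$ form a non-empty set of dimension at least $2\lfloor\rho/2\rfloor$.*

*Proof.* Set $a=r+1$ and $j=\lfloor\rho/2\rfloor$. The case $j=0$ follows from the existence theorem, so let $j\ge1$.

**Step 1.** *The class of $G^r_d$.* We recall the construction of [1], Ch. IV and VII. For $h\gg0$ there are vector bundles $E$ and $E'$ on $\mathrm{Pic}^d(X)$, of ranks $d+h-g+1$ and $h$, with $c(E)=e^{-\theta}$ and $c(E')=1$. Let $\mathbb G$ be the Grassmann bundle of $a$-planes in $E$, with tautological subbundle $U$. Then $G^r_d(X)$ is the zero locus of a section of $U^\vee\otimes E'$. So $c_a(U^\vee)^h$ is represented by a cycle of dimension $\rho$ supported on $G^r_d(X)$.

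Let $f$ be a homogeneous symmetric polynomial of degree $2j$ in the Chern roots $x_1,\dots,x_a$ of $U^\vee$. Set
$$I(f):=\int_{\mathbb G}f\cdot\theta^{\rho-2j}\,c_a(U^\vee)^h .$$

For a partition $\beta$ with at most $a$ parts, let $s_\beta$ be the Schur polynomial and put $\alpha_i=\beta_i+a-i$. By the Gysin formula for Grassmann bundles ([8], 4.1), the push-forward of $s_\beta\cdot c_a(U^\vee)^h$ to $\mathrm{Pic}^d(X)$ is
$$\det\big(c_{b+\beta_i-i+k}(-E)\big)_{1\le i,k\le a}.$$
Since $c_i(-E)=\theta^i/i!$, this is a Vandermonde determinant. For $|\beta|=2j$ we obtain
$$I(s_\beta)=g!\,\frac{\prod_{i<k}(\alpha_i-\alpha_k)}{\prod_i(\alpha_i+b)!}. \tag{4}$$

**Step 2.** *A class unchanged by twisting.* Set
$$\tau_\beta:=\frac{s_\beta}{\prod_i\alpha_i!}=\frac{\det(x_k^{\alpha_i}/\alpha_i!)}{\prod_{i<k}(x_i-x_k)} .$$
The derivation $\partial=\sum\partial/\partial x_i$ kills the last denominator. Hence $\partial\tau_\beta=\sum\tau_{\beta'}$, where $\beta'$ runs over the partitions obtained by removing one box from $\beta$. It follows that
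$$f:=\sum_{q=0}^j(-1)^q\,\tau_{(2j-q,\,q)}$$
satisfies $\partial f=0$, because the terms cancel in pairs. So the class $f$ does not change when $U$ is tensored by a line bundle.

**Step 3.** *Non-vanishing of $I(f)$.* Put $l=a+b-2\ge0$ and $p=2j+1-q$. Formula (4) gives
$$I(\tau_{(2j-q,q)})=C\,\frac{p-q}{p!\,q!\,(p+l)!\,(q+l)!},$$
where $C>0$ does not depend on $q$. After multiplication by $(-1)^q$, this expression is symmetric in $p$ and $q$. So extending the sum to $0\le q\le 2j+1$ doubles it. Moreover
$$\frac{p-q}{p!\,q!}=\frac1{(2j)!}\left[\binom{2j}q-\binom{2j}{q-1}\right].$$
Hence $I(f)$ is a positive multiple of
$$\sum_{q=0}^{2j+1}(-1)^q\left[\binom{2j}q-\binom{2j}{q-1}\right]\binom{2l+2j+1}{l+p}=[t^{l+2j+1}]\,(1-t)^{2j}(1+t)^{2l+2j+2}.$$
By Cauchy's formula on the unit circle, this coefficient equals
$$\frac{(-1)^j}{\pi}\int_0^\pi(2\sin\varphi)^{2j}(2\cos\varphi)^{2l+2j+2}\,d\varphi\ne0 .$$

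**Step 4.** *Conclusion.* Let $T_e\subset G^r_e(X)$ be the closure of the set of base-point-free series. The variety $G^r_d(X)$ is covered by the images of the morphisms
$$\iota_e:T_e\times X_{d-e}\to G^r_d(X),\qquad e\le d,$$
which add base points.

The bundle $\iota_e^*U$ is the pull-back of the tautological bundle of $T_e$, tensored by a line bundle. By Step 2, $\iota_e^*f$ is pulled back from $T_e$. If $\dim T_e<2j$ for all $e\le d$, then all the classes $\iota_e^*f$ vanish, and 0.3 gives $I(f)=0$. This contradicts Step 3. ◇

**Remark 6.2.** One cannot replace $2\lfloor\rho/2\rfloor$ by $\rho$. For $g=d=3$ and $r=1$ we have $\rho=1$, but a hyperelliptic curve of genus 3 has only one base-point-free pencil of degree at most 3.

## 7. Curves with irrational pencils

**Theorem 7.1.** *Let $X$ be non-hyperelliptic, and suppose that all its irrational pencils have degree at least $\nu\ge3$. If $r\ge2$, $b\ge1$ and*
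$$\rho>(r+1)\left(1+\Big\lfloor\frac b{\nu-2}\Big\rfloor\right),$$
*then $s_r(X)\le d$.*

*Proof.* Assume that $s_r(X)>d$, so that no $g^r_e$ with $e\le d$ is simple.

Suppose that a base-point-free $g^r_e$ with $e\le d$ is pulled back under an indecomposable covering $X\to Y$. Then $Y$ is irrational. Indeed, if $Y=\mathbb P^1$, the degree of the covering lies between 3 and $d/r$, and 4.1 applies.

**Step 1.** *The least degree of a $g^r$ is close to $d$.* Let $e_0\le d$ be the least degree of a series of dimension $r$ on $X$. Such a series $|M|$ is complete and base-point-free. It is the pull-back of a simple series on the normalization $Y_0$ of its image.

Each intermediate covering factors through an indecomposable one, and the latter is an irrational pencil by the remark above. So all the intermediate coverings have degree at least $\nu$.

Set $n:=d-e_0+1$ and $J:=\lfloor n/\nu\rfloor$. Here $N=h^1(M)=b+n-1$. By 2.1, a non-trivial point $(D,y)$ of $Z$ would give a simple series $|M(D)|$ of degree $d+1$ with $h^0\ge r+2$, hence with $h^1\ge b$. This is excluded by 0.1.

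Therefore 2.2 gives $2n-2J\le N+1$, that is, $n-2J\le b$. Since $n\ge\nu J$, we obtain
$$J\le\Big\lfloor\frac b{\nu-2}\Big\rfloor. \tag{5}$$

**Step 2.** *A series of smaller degree.* By 6.1, the hypothesis and (5), for some $e\le d$ there is an irreducible family $T$ of base-point-free $g^r_e$'s with
$$\dim T\ge\rho-1\ge(r+1)(J+1).$$
Each member of $T$ is pulled back under an irrational pencil.

The field $\mathbb C(X)$ has only countably many subfields of positive genus containing $\mathbb C$. Those of genus at least 2 are finite in number by de Franchis' theorem, and those of genus 1 correspond to elliptic quotients of the Jacobian. So $T$ is a countable union of closed subsets, each consisting of the series pulled back under one pencil. Since $T$ is irreducible, one of these subsets is all of $T$.

Let $X\to Y$ be the corresponding pencil, of degree $k\ge\nu$. Then $\dim G^r_{e/k}(Y)\ge(r+1)(J+1)$. By 0.2, $Y$ has a series of dimension $r$ and degree $e/k-J-1$. Pulling it back to $X$ gives
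$$e_0\le e-k(J+1)\le d-\nu(J+1).$$
Thus $n>\nu(J+1)$, which contradicts the definition of $J$. ◇

**Proof of the Main Theorem, part ii).** Take
$$b=\Big\lfloor \frac{\nu-2}{\nu-1}\cdot\frac{g-r-2}{r+1}\Big\rfloor .$$
If $b\le0$, the bound follows from $s_r(X)\le g+r$. Otherwise
$$\rho=g-(r+1)b\ \ge\ r+2+\frac{(r+1)b}{\nu-2},$$
and 7.1 applies. ◇
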